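\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}
\newtheorem{notation}[definition]{Notation}
\newtheorem{proposition}[definition]{Proposition}

\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\I{\mathbb I}
\def\K{\mathbb K}
\def\O{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\bf The Tetrahedron Algebra and the Onsager Algebra:
A Short Proof of Hartwig's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartwig proved that restriction gives a bijection from the
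finite-dimensional irreducible modules for the tetrahedron algebra
$\boxtimes$ to the finite-dimensional irreducible modules of type $(0,0)$
for the Onsager algebra. We give a short proof that uses only linear
algebra. Its main tool is one lemma about the relation $[A,B]=2(B-A)$,
which we apply to a module $V$, to an exterior power of $V$, and to
$\End(V)$.
\end{abstract}

\section{Introduction and Statement of Results}

The tetrahedron algebra $\boxtimes$ was introduced by Hartwig and
Terwilliger \cite{HT} as a presentation of the three-point
$\mathfrak{sl}_2$ loop algebra. Hartwig \cite{H} classified its
finite-dimensional irreducible modules by matching them with modules for
the Onsager algebra. The purpose of this paper is to simplify the proof of
that correspondence. We first define the two algebras.

The ground field $\K$ is algebraically closed of characteristic $0$, and
$\N=\{0,1,2,\ldots\}$.

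\begin{definition}\rm \cite{HT}
Put $\I=\{0,1,2,3\}$. The {\it tetrahedron algebra} $\boxtimes$ is the Lie
algebra over $\K$ presented by generators $X_{rs}$ ($r,s\in\I$, $r\ne s$)
and the relations
\begin{align}
X_{rs}+X_{sr}&=0, \label{eq:1}\\
[X_{rs},X_{st}]&=2X_{rs}+2X_{st}, \label{eq:2}\\
[X_{rs},[X_{rs},[X_{rs},X_{tu}]]]&=4[X_{rs},X_{tu}], \label{eq:3}
\end{align}
in which different letters stand for different elements of $\I$.
\end{definition}

\begin{definition}\rm
The {\it Onsager algebra} $\O$ is the Lie algebra over $\K$ presented by
generators $X,Y$ and the Dolan--Grady relations
\begin{equation}\label{eq:DG}
[X,[X,[X,Y]]]=4[X,Y],\qquad [Y,[Y,[Y,X]]]=4[Y,X].
\end{equation}
A finite-dimensional irreducible $\O$-module has {\it type $(0,0)$} if, for
some $d\in\N$, each of $X,Y$ has $\{d,d-2,\ldots,-d\}$ as its set of
eigenvalues.
\end{definition}

The results to be proved are \cite[Theorems 1.7, 1.8 and Remark 1.9]{H}.

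\begin{theorem}\label{th:1}
Every finite-dimensional irreducible $\boxtimes$-module carries exactly one
$\O$-action in which $X$ acts as $X_{01}$ and $Y$ acts as $X_{23}$. The
resulting $\O$-module is irreducible of type $(0,0)$.
\end{theorem}

\begin{theorem}\label{th:2}
Every finite-dimensional irreducible $\O$-module of type $(0,0)$ carries
exactly one $\boxtimes$-action in which $X_{01}$ acts as $X$ and $X_{23}$
acts as $Y$. The resulting $\boxtimes$-module is irreducible.
\end{theorem}

\begin{remark}\rm
Thus, up to isomorphism, the two kinds of module are in bijection (see also
Corollary \ref{cor:hom}). The $\O$-modules in question had been classified
earlier, in terms of tensor products of evaluation modules \cite{Dav,DR}.
We make no use of that classification.
\end{remark}

We know of two earlier approaches. Hartwig's proof attaches four mutually
opposite flags to each module. It obtains irreducibility by comparing the
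extreme eigenvalues on a minimal invariant subspace, and it verifies
\eqref{eq:2} in three cases before turning to \eqref{eq:3}. It also quotes
results on tridiagonal pairs from \cite{ITT,T}. Neher, Savage and Senesi
\cite{NSS} recover the classifications for both $\boxtimes$ and $\O$ from
their general theory of equivariant map algebras. To apply that theory one
must first realize the two presented algebras as algebras of
$\mathfrak{sl}_2$-valued functions \cite{HT,E,R}.

Our proof quotes none of these results. It rests on Lemma \ref{lem:key},
which is used three times.
\begin{enumerate}
\item On $V$, the lemma shows that the generators of $\boxtimes$ are
similar. This gives the type.
\item On an exterior power of $V$, it shows that $\O$-submodules are
$\boxtimes$-submodules. This gives both the irreducibility in Theorem
\ref{th:1} and the uniqueness in Theorem \ref{th:2}.
\item On $\End(V)$, it gives \eqref{eq:2} and \eqref{eq:3} as two instances
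of one formula.
\end{enumerate}
The simplification comes from (ii) and (iii), which remove the need to show
that any two flags are opposite.

Several ingredients are due to others, although we prove them here. Lemmas
\ref{lem:tri} and \ref{lem:split} and their proofs are adapted from Ito,
Tanabe and Terwilliger \cite[Example 1.6 and Section 4]{ITT}. The operators
in Definition \ref{def:x} are those of \cite[Section 7]{H}, where the idea
of intersecting an upper and a lower sum of eigenspaces also appears. For
irreducible $\boxtimes$-modules, the equality in Lemma \ref{lem:key} is
essentially \cite[Theorem 3.5]{H}. The exponential in its proof is a
standard tool; see \cite{ITW} for a $q$-analog. Replacing a subspace by a
line in an exterior power is a classical device of Chevalley.

\section{Eigenspaces and Linked Pairs}

In this section $V$ is a finite-dimensional vector space over $\K$. For
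$A\in\End(V)$, the map $\ad A$ sends $B\in\End(V)$ to $[A,B]$. We use the
same symbol for an element of a Lie algebra and for its action on a module.

\begin{notation}\rm
For $A\in\End(V)$, not necessarily diagonalizable, and $\lambda\in\K$, put
\[
V_A(\lambda)=\{v\in V\mid Av=\lambda v\},\qquad
V_A^+(\lambda)=\sum_{i\in\N}V_A(\lambda+2i).
\]
\end{notation}

We have $V_{-A}^+(-\mu)=\sum_{i\in\N}V_A(\mu-2i)$. Since the sum of the
eigenspaces of $A$ is direct,
\begin{equation}\label{eq:cap}
V_A^+(\lambda)\cap V_{-A}^+(-\mu)
=V_A(\lambda)+V_A(\lambda+2)+\cdots+V_A(\mu),
\end{equation}
where the right side means $0$ unless $\mu-\lambda\in2\N$.

\begin{definition}\rm
Two elements $A,B$ of a Lie algebra are {\it linked} if $[A,B]=2(B-A)$, or
equivalently $[A,B-A]=2(B-A)$.
\end{definition}

This condition is symmetric, holds when $A=B$, and is preserved by Lie
algebra homomorphisms. In the presence of \eqref{eq:1}, relation
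\eqref{eq:2} says that $X_{rs}$ and $X_{ts}$ are linked.

\begin{lemma}\label{lem:key}
If $A,B\in\End(V)$ are linked, then they are similar, and
$V_A^+(\lambda)=V_B^+(\lambda)$ for all $\lambda\in\K$.
\end{lemma}

\begin{proof}
Put $N=(A-B)/2$. Then $[A,N]=2N$, so $[A,N^k]=2kN^k$ for $k\in\N$. As
$\ad A$ has only finitely many eigenvalues, $N$ is nilpotent. The
invertible map $G=\sum_{k}N^k/k!$ satisfies $[A,G]=2NG$, that is,
$GA=(A-2N)G=BG$. Hence $A,B$ are similar and
$GV_A^+(\lambda)=V_B^+(\lambda)$. On the other hand, $N$ maps each
$V_A(\mu)$ into $V_A(\mu+2)$, so $GV_A^+(\lambda)=V_A^+(\lambda)$.
\end{proof}

The next lemma records what we need from the Dolan--Grady relations.

\begin{lemma}\label{lem:tri}
Suppose $V$ is an irreducible $\O$-module, and let $(A,B)$ be one of
$(\pm X,\pm Y)$, $(\pm Y,\pm X)$, with independent signs. Then:
\begin{enumerate}
\item $BV_A(\lambda)\subseteq V_A(\lambda-2)+V_A(\lambda)+V_A(\lambda+2)$
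for all $\lambda\in\K$;
\item $A$ is diagonalizable, and its eigenvalues are
$\theta,\theta-2,\ldots,\theta-2d$ for some $\theta\in\K$ and $d\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in V_A(\lambda)$. Then $[A,C]v=(A-\lambda)Cv$ for every
$C\in\End(V)$, so \eqref{eq:DG} gives
$\bigl((A-\lambda)^3-4(A-\lambda)\bigr)Bv=0$. The polynomial $z^3-4z$ has
the distinct roots $-2,0,2$, and (i) follows. For (ii), choose a string
$\theta,\theta-2,\ldots,\theta-2d$ of eigenvalues of $A$ that cannot be
extended at either end. By (i) the corresponding eigenspaces span a nonzero
submodule, which must be $V$.
\end{proof}

\section{From $\boxtimes$-Modules to $\O$-Modules}

This section contains the proof of Theorem \ref{th:1}. From now on we write
\[
0'=1,\qquad 1'=0,\qquad 2'=3,\qquad 3'=2,
\]
so that the four generators $X_{s's}$ are $\pm X_{01}$ and $\pm X_{23}$.

\begin{lemma}\label{lem:line}
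In a finite-dimensional $\boxtimes$-module $V$, a common eigenvector
$w\ne0$ of $X_{01}$ and $X_{23}$ is an eigenvector of every $X_{rs}$.
\end{lemma}

\begin{proof}
Define $\lambda_s$ by $X_{s's}w=\lambda_sw$, so that
$\lambda_{s'}=-\lambda_s$. Fix distinct $r,s\in\I$ and put $A=X_{rs}$. Then
$A$ is linked to $X_{s's}$ and $-A$ is linked to $X_{r'r}$. By Lemma
\ref{lem:key},
\[
w\in V_A^+(\lambda_s)\cap V_{-A}^+(\lambda_r).
\]
Since $w\neq0$, \eqref{eq:cap} shows that $-\lambda_r-\lambda_s\in2\N$. The
same reasoning for $r',s'$ gives $\lambda_r+\lambda_s\in2\N$. Thus
$\lambda_r=-\lambda_s$, and now \eqref{eq:cap} gives $w\in V_A(\lambda_s)$.
\end{proof}

\begin{proposition}\label{prop:sub}
In a finite-dimensional $\boxtimes$-module $V$, every subspace $W$ that is
invariant under $X_{01}$ and $X_{23}$ is a $\boxtimes$-submodule.
\end{proposition}

\begin{proof}
We may assume $W\ne0$. Take a basis $w_1,\ldots,w_k$ of $W$ and put
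$\omega=w_1\wedge\cdots\wedge w_k$. The algebra $\boxtimes$ acts on the
exterior algebra of $V$ by derivations, and $\omega$ is a common
eigenvector of $X_{01},X_{23}$ in the module $\bigwedge^kV$. By Lemma
\ref{lem:line}, $X_{rs}\omega\in\K\omega$ for all distinct $r,s$. For
$w\in W$ we have $\omega\wedge w=0$, and therefore
\[
0=X_{rs}(\omega\wedge w)=(X_{rs}\omega)\wedge w+\omega\wedge X_{rs}w
=\omega\wedge X_{rs}w.
\]
This means that $X_{rs}w\in W$.
\end{proof}

\begin{corollary}\label{cor:hom}
A linear map $U\to V$ between finite-dimensional $\boxtimes$-modules that
commutes with $X_{01}$ and $X_{23}$ is a homomorphism of
$\boxtimes$-modules.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:sub} to the graph of the map in $U\oplus V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By \eqref{eq:3} the pair $X_{01},X_{23}$ satisfies \eqref{eq:DG}, so it
defines a unique $\O$-action. This action is irreducible by Proposition
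\ref{prop:sub}.

By Lemma \ref{lem:key} and \eqref{eq:1}, changing one index of a generator
does not change the similarity class of its action. Hence
$X_{10},X_{12},X_{02},X_{01},X_{03},X_{23}$ are all similar. In particular
$-X$, $X$, $Y$ have the same set of eigenvalues. By Lemma
\ref{lem:tri}(ii) this set is $\{\theta,\theta-2,\ldots,\theta-2d\}$. It is
stable under negation, so its elements sum to $0$ and $\theta=d$.
\end{proof}

\section{From $\O$-Modules to $\boxtimes$-Modules}

This section contains the proof of Theorem \ref{th:2}. We fix a
finite-dimensional irreducible $\O$-module $V$ of type $(0,0)$. By Lemma
\ref{lem:tri}(ii), each of $\pm X,\pm Y$ is diagonalizable on $V$, and the
eigenvalues are $d,d-2,\ldots,-d$ in each case. The missing generators come
from the split decomposition of \cite{ITT}.

\begin{lemma}\label{lem:split}
Let $A=\pm X$ and $B=\pm Y$. There exists $C\in\End(V)$ such that $C$ is
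linked to $A$ and $-C$ is linked to $B$.
\end{lemma}

\begin{proof}
Let $\lambda,\mu,\nu$ range over the integers congruent to $d$ modulo $2$,
and put $U(\lambda,\mu)=V_A^+(\lambda)\cap V_B^+(\mu)$. The map $A-\lambda$
sends $V_A^+(\lambda)$ into $V_A^+(\lambda+2)$. By Lemma \ref{lem:tri}(i)
it sends $V_B^+(\mu)$ into $V_B^+(\mu-2)$. The same holds with the roles of
$A,B$ exchanged, so
\begin{equation}\label{eq:shift}
\begin{aligned}
(A-\lambda)U(\lambda,\mu)&\subseteq U(\lambda+2,\mu-2),\\
(B-\mu)U(\lambda,\mu)&\subseteq U(\lambda-2,\mu+2).
\end{aligned}
\end{equation}
Consequently $S=\sum_\lambda U(\lambda,-\lambda)$ and
$T=\sum_\lambda U(\lambda+2,-\lambda)$ are submodules of $V$. The first
contains $U(d,-d)=V_A(d)\ne0$, so $S=V$. In the second the terms with
$\lambda<-d$ vanish, so $T\subseteq V_A^+(2-d)\ne V$, and hence $T=0$.

Write $U_\lambda=U(\lambda,-\lambda)$. The sum $V=\sum_\lambda U_\lambda$
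is direct, because
\[
U_\lambda\cap\sum_{\nu>\lambda}U_\nu\subseteq U(\lambda+2,-\lambda)
\subseteq T=0.
\]
Let $C$ act on $U_\lambda$ as the scalar $\lambda$. By \eqref{eq:shift},
$(A-C)U_\lambda\subseteq U_{\lambda+2}$ and
$(B+C)U_\lambda\subseteq U_{\lambda-2}$. Therefore $[C,A-C]=2(A-C)$ and
$[-C,B+C]=2(B+C)$, as required.
\end{proof}

\begin{definition}\rm\label{def:x}
Define elements of $\End(V)$ by $x_{01}=-x_{10}=X$ and $x_{23}=-x_{32}=Y$,
and put $h_s=x_{s's}$ for $s\in\I$. For $s\in\{0,1\}$ and $r\in\{2,3\}$ put
$x_{rs}=C$ and $x_{sr}=-C$, where $C$ is given by Lemma \ref{lem:split}
with $A=h_s$ and $B=h_r$.
\end{definition}

By construction, for all distinct $r,s\in\I$,
\begin{equation}\label{eq:link}
x_{rs}+x_{sr}=0,\qquad [h_s,\,x_{rs}-h_s]=2(x_{rs}-h_s).
\end{equation}

\begin{theorem}\label{th:rel}
The maps $x_{rs}$ satisfy \eqref{eq:1}, \eqref{eq:2} and \eqref{eq:3}.
\end{theorem}

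\begin{proof}
Relation \eqref{eq:1} is part of \eqref{eq:link}. Let $E=\End(V)$ and put
$F_s(\lambda)=E^+_{\ad h_s}(\lambda)$. Since $x_{rs}$ and $h_s$ are linked,
so are $\ad x_{rs}$ and $\ad h_s$. Lemma \ref{lem:key}, applied to the
vector space $E$, gives $F_s(\lambda)=E^+_{\ad x_{rs}}(\lambda)$ for every
$r\ne s$. Likewise $F_r(-\mu)=E^+_{-\ad x_{rs}}(-\mu)$. So by
\eqref{eq:cap},
\begin{equation}\label{eq:main}
F_s(\lambda)\cap F_r(-\mu)
=E_{\ad x_{rs}}(\lambda)+E_{\ad x_{rs}}(\lambda+2)+\cdots
+E_{\ad x_{rs}}(\mu).
\end{equation}

We claim that each $F_s(-2)$ contains all the maps $x_{tu}$. It contains
$h_s$, which is killed by $\ad h_s$. By \eqref{eq:link} and $h_{s'}=-h_s$,
it also contains
\[
x_{rs}-h_s\in E_{\ad h_s}(2)\quad(r\ne s),\qquad
x_{rs'}+h_s\in E_{\ad h_s}(-2)\quad(r\ne s').
\]
This accounts for every $x_{tu}$ with an index in $\{s,s'\}$. The remaining
two are killed by $(\ad h_s)^3-4\ad h_s$, by \eqref{eq:DG}. They are thus
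sums of eigenvectors of $\ad h_s$ for $-2,0,2$, and the claim is proved.

Now let $r,s,t,u$ be distinct. By \eqref{eq:link} the map
\[
x_{rs}+x_{st}=(x_{rs}-h_s)-(x_{ts}-h_s)
\]
lies in $F_s(2)$, and by the claim it lies in $F_r(-2)$. By \eqref{eq:main}
it lies in $E_{\ad x_{rs}}(2)$, which is relation \eqref{eq:2}. Also
$x_{tu}\in F_s(-2)\cap F_r(-2)$ by the claim. By \eqref{eq:main} it is
killed by $(\ad x_{rs})^3-4\ad x_{rs}$, which is relation \eqref{eq:3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
By Theorem \ref{th:rel}, the assignment $X_{rs}\mapsto x_{rs}$ makes $V$ a
$\boxtimes$-module on which $X_{01},X_{23}$ act as $X,Y$. It is irreducible
because $X,Y$ already act irreducibly. Given a second such
$\boxtimes$-action, Corollary \ref{cor:hom} shows that the identity map of
$V$ intertwines the two actions, so they are equal.
\end{proof}

\end{document}
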